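# Mach cone and Cherenkov threshold in the nonlinear dynamics of a dipolar Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an obstacle moving in an arbitrary direction through a uniform three-dimensional dipolar condensate, using the full nonlinear Gross–Pitaevskii equation. For an obstacle of small strength $\kappa$, we prove that the density follows an explicit anisotropic Mach cone for times $1\ll t\ll1/\kappa$, and that this time scale is optimal. We also show that the ellipsoid of sound velocities is the exact nonlinear threshold for dissipation by weak obstacles. At velocities inside it, a weak obstacle deposits a bounded energy for all time. At velocities outside it, a repulsive Gaussian obstacle of any strength makes the mean energy of every solution diverge. For oblique supersonic motion, no repulsive obstacle of any shape admits a steady flow of finite energy. Supersonic solitary waves are excluded in every direction.

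## 1. Introduction

Condensates of chromium, dysprosium and erbium combine a contact interaction with a long-range dipolar one [2]. Their sound velocity and critical velocity depend on direction, and both effects have been measured [3,4].

Muruganandam and Adhikari [1] simulated sound pulses and supersonic wakes in such a condensate with the Gross–Pitaevskii (GP) equation. For motion parallel and perpendicular to the dipoles, they found agreement with an implicit Mach relation built from the Bogoliubov sound velocity. Yu [5] later obtained the Landau velocity and the dissipation rate for any direction within linear response, extending the nondipolar calculation of [6]. Nondipolar wakes have been described by linear theory and simulation [7,8].

Rigorous results are more limited. Cherenkov friction has been established for a linearized condensate [9], and the acoustic approximation has been justified for the nondipolar equation without an obstacle [10]. Gravejat [11] excluded supersonic solitary waves of the nondipolar equation. De Laire [12] did so for the dipolar equation when the motion is perpendicular to the dipoles and $|v|>\max(c_0,c_\perp)$. Here $c_0$ is the nondipolar sound velocity and $c_\perp$ the transverse one. For ordinary dipoles $c_\perp<c_0$, so that result leaves a gap. In one dimension, by contrast, repulsive obstacles can move supersonically without radiating [13].

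Here we derive the anisotropic Mach cone and the drag from the nonlinear equation, for every direction, with error bounds and a sharp time of validity (Theorem 1). We then remove the restriction to weak obstacles. Supersonic motion makes the energy diverge (Theorem 2) and admits no steady flow of finite energy (Theorem 3). With no obstacle, Theorem 3 closes the gap in [12] and covers all directions.

The method is Lighthill's acoustic analogy [14], with the dipolar force written as a Maxwell stress. At large amplitude we use Gravejat's idea that a source must vanish on the resonant surface. The use of anisotropy to overdetermine the resulting identities goes back to [12].

## 2. Sound and Mach waves in a dipolar condensate

We set $\hbar$, the atomic mass, the background density and $c_0$ equal to one. The dipoles point along $x_3$, and $x_\perp=(x_1,x_2,0)$. The GP equation is

$$
i\partial_t\psi=\left[-\tfrac12\Delta+W\eta+V_t\right]\psi,\qquad \eta=|\psi|^2-1,\qquad V_t(x)=V(x-vt). \tag{1}
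$$

The obstacle $V$ is a real Schwartz function. With the convention $\hat u(k)=\int u\,e^{-ik\cdot x}dx$, the operator $W$ has the symbol

$$
\hat W(k)=1+\epsilon(3\cos^2\theta-1)=\frac{k\cdot Ak}{|k|^2},\qquad A=\mathrm{diag}(c_\perp^2,c_\perp^2,c_z^2),
$$

where $c_\perp^2=1-\epsilon$ and $c_z^2=1+2\epsilon$. In the notation of [1], $\epsilon=\gamma a_{dd}/a$. We assume $-\tfrac12<\epsilon<1$, so that $A$ is positive definite.

Write $\langle x,y\rangle_A=x\cdot A^{-1}y$ and $|x|_A^2=\langle x,x\rangle_A$. The *sound ellipsoid* is $\mathcal E=\{|x|_A\le1\}$, and the Mach number is $M=|v|_A$. The value $M=1$ is the Landau velocity of [5]. We assume $M\neq1$.

By a solution we mean one with $w=\psi-1\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$. (For the Cauchy problem see [15]; the potential adds only a smooth lower-order term.) The energy, the momentum and the force on the fluid are

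$$
E=\tfrac12\int\big(|\nabla\psi|^2+\eta W\eta\big),\qquad P=\int\mathrm{Im}(\bar w\nabla w),\qquad F=-\int\eta\nabla V_t .
$$

Differentiating and using (1) gives

$$
\dot P=F,\qquad \frac{d}{dt}\Big(E+\int\eta V_t\Big)=v\cdot F. \tag{2}
$$

Constants may depend on $\epsilon$, $v$, the shape of the obstacle and the test function. They never depend on $t$ or on the strength $\kappa$.

### 2.1. Bogoliubov spectrum and Mach cone

The Bogoliubov frequency and propagator are

$$
\omega(k)=\big(k\cdot Ak+\tfrac14|k|^4\big)^{1/2},\qquad S(\tau,k)=\frac{\sin\tau\omega}{\omega}.
$$

For long waves, $\omega$ becomes $\sqrt{k\cdot Ak}$ and the kernel of $S$ becomes

$$
K_\tau(x)=\frac{\delta(\tau^2-|x|_A^2)}{2\pi c_\perp^2c_z}.
$$

A point source that moves for unit time therefore produces

$$
G(x)=\int_0^1K_{1-\sigma}(x-\sigma v)\,d\sigma=\frac{\nu(x)}{4\pi c_\perp^2c_z\sqrt{Q(x-v)}}, \tag{3}
$$

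where

$$
Q(X)=\langle X,v\rangle_A^2-(M^2-1)|X|_A^2 .
$$

To see this, put $X=x-v$ and $\tau=1-\sigma$. The polynomial $\tau^2-|X+\tau v|_A^2$ has slope $\pm2\sqrt Q$ at its roots, and $\nu$ counts the roots in $(0,1)$. Since $|X+\tau v|_A-\tau$ is convex, $\nu=1$ inside $\mathcal E$, $\nu=2$ in the rest of the interior of the convex hull of $\mathcal E$ and $v$, and $\nu=0$ outside the hull. The isotropic form of (3) is classical [16].

For $M>1$ the hull is bounded in part by the elliptic cone $Q(x-v)=0$, which has its apex at $v$ and is tangent to $\mathcal E$. This is the Mach cone. The function $G$ is unbounded there, so $\Delta G$ is singular there as well.

The tangent planes of the cone have normals $n$ with $n\cdot v=\sqrt{n\cdot An}$, which is the Mach relation of [1]. Let $v$ make an angle $\vartheta\in[0,\pi/2]$ with the dipoles. In the plane containing $v$ and the dipole axis, take

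$$
n=(\sin\vartheta,0,\cos\vartheta)\pm\cot\alpha_\pm\,(-\cos\vartheta,0,\sin\vartheta).
$$

The relation is then quadratic, and the two half-angles, measured from $-v$, are

$$
\cot\alpha_\pm=\frac{c_\perp c_z\sqrt{M^2-1}\mp(c_z^2-c_\perp^2)\sin\vartheta\cos\vartheta}{c_z^2\sin^2\vartheta+c_\perp^2\cos^2\vartheta}. \tag{4}
$$

For oblique motion the cone is skewed. When $|v|$ lies between the Landau velocity and the phase velocity of sound along $v$, one half-angle exceeds $90^\circ$.

For the parameters of [1], the ratios are $c_z:c_\perp:|v|=3.002:1.741:6$. Equation (4) then gives $18.5^\circ$ for parallel motion and $27.6^\circ$ for perpendicular motion. The angles reported there, for line-shaped obstacles, are $18.3^\circ$ and $31^\circ$.

We shall need the following decay estimate. The isotropic case is in [17], and the proof uses a device from [18].

**Lemma 1.** *For a Schwartz function $U$ and a multi-index $|\beta|\ge2$,*
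$$
\|\partial^\beta S(\tau,-i\nabla)U\|_\infty\le C(1+\tau)^{-3/2}.
$$

*Proof.* Write $\omega=|\Gamma|$ with $\Gamma=(A^{1/2}k,|k|^2/2)\in\mathbb R^4$. Let primes denote derivatives along a unit vector $b$. Then

$$
\omega\omega''=|\Gamma'|^2-(\omega')^2+\tfrac12|k|^2,\qquad |\Gamma'|^2=b\cdot Ab+(k\cdot b)^2\ge(\omega')^2 .
$$

Every eigenvalue of the Hessian is therefore at least $|k|^2/2\omega$. Restricting to the plane $b\cdot\nabla\omega=0$ shows that two of them are at least $c(1+|k|^2)/\omega$. Hence $\omega$ is strictly convex, $\nabla\omega$ is injective, and $\det\nabla^2\omega\ge c\max(1,|k|^{-1})$.

The bound is immediate for $\tau\le1$. For $\tau\geq1$, split the Fourier integral into dyadic shells $|k|\sim N$. On each shell put $k=N\xi$, $\omega=N(1+N)\omega_N(\xi)$ and $\Lambda=\tau N(1+N)$. On the fixed annulus, the derivatives of $\omega_N$ are bounded uniformly in $N$, and $\det\nabla^2\omega_N\ge cN^2/(1+N)^2$.

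Each shell contributes terms of the form

$$
N^3\int e^{\pm i\Lambda\Phi}a_N\,d\xi,\qquad \Phi=\omega_N-y\cdot\xi,\qquad \|a_N\|_{C^2}\le CN(1+N)^{-10}.
$$

For $|y|$ above a fixed constant the phase is nonstationary, and the integral is at most $C\|a_N\|_{C^2}\Lambda^{-3/2}$.

For bounded $y$, set $J=1+\Lambda|\nabla\Phi|^2$. Integrate by parts twice with the operator $J^{-1}(1\mp i\nabla\Phi\cdot\nabla)$, which fixes the exponential. Since $|(\nabla\Phi\cdot\nabla)^mJ|\le CJ$ for $m=1,2$, the integral is at most $C\|a_N\|_{C^2}\int J^{-2}d\xi$. The change of variables $p=\nabla\Phi$ gives

$$
\int J^{-2}d\xi\le C\Lambda^{-3/2}(1+N)^2N^{-2}.
$$

The shell thus contributes at most $C\tau^{-3/2}N^{1/2}(1+N)^{-8}$, which is summable. ∎

### 2.2. Exact acoustic equation

Let $g=\nabla\partial_3\Delta^{-1}\eta$. Then

$$
W\eta=(1-\epsilon)\eta+3\epsilon g_3,\qquad \nabla\times g=0,\qquad \nabla\cdot g=\partial_3\eta,\qquad \|g\|_2\le\|\eta\|_2 .
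$$

Summing over repeated indices, we obtain

$$
\eta\,\partial_ig_3=\eta\,\partial_3g_i=\partial_3(\eta g_i)-\partial_l(g_ig_l)+\tfrac12\partial_i|g|^2 .
$$

The nonlinear dipolar force is therefore a divergence. With $j=\mathrm{Im}(\bar\psi\nabla\psi)$, the mass and momentum balances for (1) read

$$
\partial_t\eta+\nabla\cdot j=0,\qquad
\partial_tj_i+\partial_l\Pi_{il}+\partial_i\big(W\eta-\tfrac14\Delta\eta\big)=-(1+\eta)\partial_iV_t, \tag{5}
$$

where

$$
\Pi_{il}=\mathrm{Re}(\partial_i\bar\psi\,\partial_l\psi)+\tfrac12\big[(1-\epsilon)\eta^2+3\epsilon|g|^2\big]\delta_{il}+3\epsilon g_i(\eta\delta_{l3}-g_l). \tag{6}
$$

These identities hold in the presence of vortices, and $\|\Pi\|_1\le CE$. Eliminating $j$ gives

$$
\big[\partial_t^2+\omega(-i\nabla)^2\big]\eta=\Delta V_t+\partial_i\partial_l\Pi_{il}+\nabla\cdot(\eta\nabla V_t). \tag{7}
$$

A first consequence concerns the sound pulse of [1]. Let $V=0$, and let $\psi(0)$ be real with $\eta_0=\eta(0)\in L^1$. Duhamel's formula and $|k||S|\le C$ give, for all $t$ and $k$,

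$$
|\hat\eta(t,k)-\hat\eta_0(k)\cos\omega t|\le CE|k|t .
$$

Putting $k=\xi/t$, we obtain for every Schwartz function $\varphi$

$$
\limsup_{t\to\infty}\left|\int\eta(t,x)\,\varphi(x/t)\,dx-\Big(\int\eta_0\Big)\,\partial_\tau\!\int K_\tau\varphi\,\Big|_{\tau=1}\right|\le CE. \tag{8}
$$

The distribution $\partial_\tau K_\tau|_{\tau=1}$ is supported on the surface of $\mathcal E$. A Gaussian pulse of height $b\le1$ and width $L\ge1$ has $\int\eta_0\sim bL^3$ and $E\le Cb^2L^3$. The ellipsoidal front therefore persists at arbitrarily late times, with relative error $O(b)$ whatever the width.

### 2.3. Weak obstacle

**Theorem 1.** *Let $V=\kappa U$ with $0<\kappa\le1$, and let $\psi(0)=1$. For a Schwartz function $\varphi$, put*

$$
D(t)=\left|\frac1\kappa\int\eta(t,x)\,\varphi(x/t)\,dx-\hat U(0)\int G\,\Delta\varphi\right| .
$$

*(a) For $1\le t\le1/\kappa$,*

$$
D(t)\le C(t^{-1}+\kappa t),\qquad |\kappa^{-2}F(t)-F_\infty|\le C(t^{-1/2}+\kappa t),
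$$

*where*

$$
F_\infty=\frac1{8\pi^2}\int\frac{k\,|k|^2|\hat U|^2}{\omega}\,\delta(\omega-k\cdot v)\,dk. \tag{9}
$$

*(b) If $M>1$ and $\hat U(0)\ne0$, there are $\varphi$ and $c>0$ such that $D(t)\ge c\kappa t$ whenever $c^{-1}\kappa^{-1/2}\le t\le c/\kappa$.*

*(c) If $M<1$ and $\kappa$ is small enough, then $E(t)\le C\kappa^2$ and $D(t)\le C(t^{-1}+\kappa)$ for all $t\ge1$.*

Thus the rescaled density $\kappa^{-1}t^3\eta(t,tx)$ converges to $\hat U(0)\Delta G$ when $t\to\infty$ and $\kappa t\to0$. By (b), the condition $\kappa t\to0$ cannot be dropped. Equation (9) is the linear-response force of [5,6].

*Proof.* **Linear response.** Write $\eta=\kappa\eta_L+\zeta$, where

$$
\hat\eta_L(t,k)=-|k|^2\hat U(k)\int_0^tS(t-s,k)\,e^{-isk\cdot v}\,ds .
$$

Substitute $k=\xi/t$ and $s=\sigma t$. We have $t^2\omega(\xi/t)^2=\xi\cdot A\xi+|\xi|^4/4t^2$, and $\sin(\tau\sqrt y)/\sqrt y$ is Lipschitz in $y\ge0$, uniformly for $0\le\tau\le1$. Hence

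$$
\big|\hat\eta_L(t,\xi/t)+\hat U(0)|\xi|^2\hat G(\xi)\big|\le C(1+|\xi|)^6/t. \tag{10}
$$

The part of $F$ due to $\kappa\eta_L$ is $\kappa^2F_L$, where

$$
F_L(t)=\int_0^t\!d\tau\int\frac{dk}{(2\pi)^3}\,k|k|^2|\hat U|^2S(\tau,k)\sin(\tau k\cdot v).
$$

The inner integral has modulus at most $\|\nabla U\|_1\|\Delta S(\tau)U\|_\infty$. By Lemma 1, $F_L$ is bounded and converges with error $O(t^{-1/2})$. Inserting a factor $e^{-\mu\tau}$ and letting $\mu\downarrow0$ identifies the limit as (9).

**Energy.** By (7), the remainder is

$$
\hat\zeta(t,k)=\int_0^tS(t-s,k)\Big[-k\cdot\hat\Pi k+ik\cdot\widehat{\eta\nabla V_s}\Big]ds. \tag{11}
$$

We have $\|\Pi\|_1\le CE$ and $\|\eta\nabla V_s\|_1\le C\kappa\sqrt E\le C(E+\kappa^2)$. Put $E_*(t)=\kappa^2+\sup_{s\le t}E(s)$.

Pair (11) with $\nabla V_t$, and move the derivatives and $S$ onto $V_t$. It then carries two or three derivatives, so Lemma 1 gives

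$$
|F-\kappa^2F_L|(t)\le C\kappa\int_0^t(1+t-s)^{-3/2}E_*(s)\,ds\le C\kappa E_*(t). \tag{12}
$$

Since $|\int\eta V_t|\le E/2+C\kappa^2$, equations (2) and (12) imply

$$
E_*(t)\le C\kappa^2(1+t)+C\kappa\int_0^tE_*(s)\,ds .
$$

Gronwall's inequality, followed by (12) and (2), yields for $t\le1/\kappa$

$$
E_*(t)\le C\kappa^2(1+t),\qquad |F(t)|\le C\kappa^2,\qquad |P(t)|\le C\kappa^2t. \tag{13}
$$

Together with (12), this proves the force estimate in (a).

**Density.** Expanding about the position of the obstacle gives

$$
\widehat{\eta\nabla V_s}(k)=e^{-isk\cdot v}\big[-F(s)+O(|k|\kappa\sqrt E)\big].
$$

Equation (11) becomes

$$
\hat\zeta=-i\int_0^tS(t-s,k)\,e^{-isk\cdot v}\,k\cdot F(s)\,ds+O\Big(|k|^2\!\int_0^t|S|\,E_*\,ds\Big). \tag{14}
$$

Integrate the first term by parts using $F=\dot P$. The boundary terms vanish, and the $s$-derivative of $Se^{-isk\cdot v}$ has modulus at most $1+M$. Thus

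$$
|\hat\zeta(t,k)|\le C|k|\int_0^t(E_*+|P|)\,ds. \tag{15}
$$

By (13), $|\hat\zeta(t,\xi/t)|\le C|\xi|\kappa^2t$. Combining this with (10) and the identity

$$
\int\eta\,\varphi(x/t)\,dx=(2\pi)^{-3}\int\hat\eta(t,\xi/t)\,\hat\varphi(-\xi)\,d\xi
$$

completes the proof of (a).

**Optimality.** For $k=\xi/t$ with $|\xi|\le1$, we have $S(t-s,k)e^{-isk\cdot v}=(t-s)(1+O(|\xi|))$. Equations (13) and (14), with the force estimate, give

$$
\hat\zeta(t,\xi/t)=\kappa^2t\Big[-\tfrac i2\,\xi\cdot F_\infty+O\big(|\xi|^2+|\xi|(t^{-1/2}+\kappa t)\big)\Big].
$$

For $M>1$ the surface $\omega=k\cdot v$ reaches the origin, near which $\hat U\ne0$. Hence $v\cdot F_\infty>0$.

Choose $\hat\varphi(-\xi)=i(\xi\cdot F_\infty)\chi(\xi)$, where $\chi\ge0$ is an even bump function supported in a sufficiently small fixed ball. When $t^{-1/2}+\kappa t$ is small, (10) then gives $D(t)\ge c'\kappa t-C/t$. This proves (b).

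**Subsonic motion.** We bound the momentum by the energy, in the spirit of [19]. Write $w=w_1+iw_2$, so that $2w_1=\eta-|w|^2$. Then

$$
P=2\int w_1\nabla w_2=\int\eta\nabla w_2-\tfrac12\int w_1(\eta-|w|^2)\nabla w_2 .
$$

For any vector $b$ we have $|b\cdot k|\le|b|_A|k|\hat W^{1/2}$. By Plancherel's theorem, the first term contributes at most $|b|_AE$ to $|b\cdot P|$.

For the second term, use $\|w\|_6\le C\sqrt E$ and the pointwise bound $|\eta|^3\le8(\eta^2+|w|^6)$. For $E\le1$ these give $\|\eta\|_3\le CE^{1/3}$, and Hölder's inequality yields

$$
|b\cdot P|\le|b|_AE+C|b|E^{4/3}.
$$

By (2), $E+\int\eta V_t=v\cdot P$. As long as $E\le1$, it follows that

$$
(1-M)E\le CE^{4/3}+C\kappa\sqrt E .
$$

Since $E$ is continuous and $E(0)=0$, for small $\kappa$ we obtain $E+|P|\le C\kappa^2$ at all times. Equations (10) and (15) now give (c). ∎

### 2.4. Obstacle of arbitrary strength

We call the motion *axial* if $v$ is parallel to the dipoles. Every other direction, including the perpendicular one, is called *oblique* in this subsection.

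**Theorem 2.** *Let $0<\epsilon<1$ and $M>1$. Suppose $V\not\equiv0$ and $x\cdot\nabla V\le0$. For axial motion, suppose also that $x_\perp\cdot\nabla V\le0$ and $x_3\partial_3V\le0$. Then every solution of (1) satisfies*

$$
\lim_{T\to\infty}\frac1T\int_0^TE(t)\,dt=\infty .
$$

The hypotheses imply $V\ge0$. They hold for a repulsive Gaussian of any height and width, with one principal axis along the dipoles. By (2), such an obstacle does an unbounded amount of work on the fluid.

**Theorem 3.** *Let $-\tfrac12<\epsilon<1$, $\epsilon\ne0$, $M>1$ and $V\ge0$. For axial motion, suppose also that $x_\perp\cdot\nabla V\le0$. Let $u(x-vt)$ solve (1), with $u\in H^1_{\rm loc}$, $\nabla u\in L^2$ and $|u|^2-1\in L^2$. Then $V\equiv0$ and $u$ is constant.*

Both theorems rest on the following lemma.

**Lemma 2.** *Let $M>1$. Suppose that $\eta\in L^2$, that $j$ is an $L^2$ field plus a finite measure, and that $\Pi$ is a finite matrix-valued measure. Suppose they satisfy (5) with $\partial_t$ replaced by $-v\cdot\nabla$ and $V_t$ by $V$. Define*

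$$
\Theta_{il}=\int\Pi_{il}-\int(1+\eta)\,x_l\,\partial_iV .
$$

*Then $\int\eta\nabla V=0$, and for some real $\lambda$*

$$
\tfrac12(\Theta+\Theta^{T})=\lambda\,(A-v\otimes v). \tag{16}
$$

*If $\epsilon\neq0$ and the motion is oblique, then $\lambda=0$.*

*Proof.* Put $f=-(1+\eta)\nabla V$ and $Y(k)=\hat\Pi(k)k+i\hat f(k)$. All moments of $f$ are finite, so $Y$ is continuous and

$$
Y(k)=i\hat f(0)+\Theta k+o(|k|). \tag{17}
$$

In Fourier space the balances are

$$
k\cdot\hat j=(v\cdot k)\hat\eta,\qquad Y=(v\cdot k)\hat j-k\big(\hat W+\tfrac14|k|^2\big)\hat\eta. \tag{18}
$$

Consequently

$$
k\cdot Y=\big[(v\cdot k)^2-\omega^2\big]\hat\eta,\qquad k\times Y=(v\cdot k)\,k\times\hat j .
$$

Both $\hat\eta$ and $\hat j$ are locally square integrable. The reciprocal of a smooth function is not square integrable near a simple zero. Hence $k\cdot Y$ vanishes at the simple zeros of $(v\cdot k)^2-\omega^2$, and $k\times Y$ vanishes on the plane $v\cdot k=0$.

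Let $q(n)=(v\cdot n)^2-n\cdot An$. For $M>1$ this form has signature $(+,-,-)$. If $n$ is a unit vector with $q(n)>0$, then $k=2\sqrt{q(n)}\,n$ is one of the simple zeros, so $n\cdot Y(k)=0$.

Let $n$ tend to a null direction $n_0$ of $q$. Equation (17) first gives $n_0\cdot\hat f(0)=0$. The null directions span $\mathbb R^3$, so $\hat f(0)=0$. Dividing by $|k|$ then gives $n_0\cdot\Theta n_0=0$. A quadratic form that vanishes on the null cone of $q$ is a multiple of $q$, which proves (16).

Finally, (17) and $k\times Y=0$ show that every $n\perp v$ is an eigenvector of $\Theta$. These vectors form a plane, so they share one eigenvalue. By (16), $\lambda(1-\epsilon+3\epsilon n_3^2)$ is constant on the unit circle perpendicular to $v$. For oblique motion $n_3^2$ is not constant on that circle, so $\lambda=0$. ∎

*Proof of Theorem 2.* Suppose the mean energy stays bounded along a sequence $T_n\to\infty$. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Average each field $a$ in the frame of the obstacle:

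$$
[a]_n(x)=\frac1{T_n}\int\chi(t/T_n)\,a(t,x+vt)\,dt .
$$

The averages of $\eta$ are bounded in $L^2$. The averages of quadratic expressions in $\nabla\psi$ and $h=\nabla\nabla\Delta^{-1}\eta$, which include $\Pi$, are bounded in $L^1$. Since $|j|\le|\nabla\psi|+|\eta||\nabla\psi|$, the averages of $j$ are bounded in $L^2+L^1$.

Pass to a subsequence along which all these averages converge, weakly in $L^2$ or vaguely as measures. Denote the limits by $[a]$. Then $1+[\eta]\ge0$ and $\int[\eta^2]\ge\|[\eta]\|_2^2$.

After integration by parts in $t$, the comoving time derivatives in (5) carry an extra factor $1/T_n$ and tend to zero as distributions. Hence $[\eta]$, $[j]$ and $[\Pi]$ satisfy the hypotheses of Lemma 2.

The dipolar stress is not pointwise positive, so we isolate its indefinite part. With $Z=\eta g_3-|g|^2$, equation (6) gives

$$
\begin{aligned}
\Pi_{11}+\Pi_{22}&=|\nabla_\perp\psi|^2+(1-\epsilon)\eta^2+3\epsilon g_3^2,\\
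\Pi_{33}&=|\partial_3\psi|^2+\tfrac12(1-\epsilon)\eta^2+\tfrac32\epsilon|g|^2+3\epsilon|g_\perp|^2+3\epsilon Z .
\end{aligned}\tag{19}
$$

Since $g_i=h_{i3}$ and $\eta=\operatorname{tr}h$, we have $Z=(\operatorname{cof}h)_{11}+(\operatorname{cof}h)_{22}$. The rows of the cofactor matrix of a Hessian are divergence free, and so are the rows of the finite measure $[\operatorname{cof}h]$.

A divergence-free finite vector measure $\mu$ has total mass zero, because $k\cdot\hat\mu(k)=0$ and $\hat\mu$ is continuous. Therefore $\int[Z]=0$. For $\epsilon>0$, equation (19) now yields

$$
\begin{aligned}
\Theta_{11}+\Theta_{22}&\ge(1-\epsilon)\|[\eta]\|_2^2-\int(1+[\eta])\,x_\perp\cdot\nabla V,\\
\Theta_{33}&\ge-\int(1+[\eta])\,x_3\partial_3V .
\end{aligned}\tag{20}
$$

For oblique motion, Lemma 2 gives $\operatorname{tr}\Theta=0$. Adding the inequalities (20) forces $[\eta]=0$, and then $0=-\int x\cdot\nabla V=3\int V$. This is impossible.

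For axial motion, the first right-hand side in (20) is strictly positive, because it equals $2\int V$ when $[\eta]=0$. Since $\Theta_{11}+\Theta_{22}=2\lambda c_\perp^2$, we get $\lambda>0$. Then $\Theta_{33}=\lambda(c_z^2-|v|^2)<0$, which contradicts the second inequality. ∎

*Proof of Theorem 3.* By Sobolev's inequality, $u$ differs from a constant by an $L^6$ function. Hence $\eta\in L^2\cap L^3$. The Riesz transforms are bounded on $L^3$, so $W\eta\in L^3$, and the equation gives $u\in H^2_{\rm loc}$. This justifies the stationary form of (5), and Lemma 2 applies.

Multiply the equation for $u$ by $\bar u$ and take the real part. The result is

$$
\ell:=\tfrac12|\nabla u|^2+\eta W\eta+|u|^2V=v\cdot j-W\eta+\tfrac14\Delta\eta,
$$

and $\ell\in L^1$. Comparison with (18) shows that $v\cdot Y(k)=(v\cdot k)\hat\ell(k)$ almost everywhere, and hence everywhere by continuity. Letting $k\to0$ along $v$ gives

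$$
v\cdot\Theta v=|v|^2\int\ell .
$$

Unless $u$ is constant and $V\equiv0$, the right-hand side is strictly positive. For oblique motion this contradicts (16) with $\lambda=0$.

For axial motion it gives $\lambda(c_z^2-|v|^2)>0$, so $\lambda<0$. But the first line of (19), together with $\|g_3\|_2\le\|\eta\|_2$, gives

$$
2\lambda c_\perp^2=\Theta_{11}+\Theta_{22}\ge\min(c_\perp^2,c_z^2)\|\eta\|_2^2-\int|u|^2\,x_\perp\cdot\nabla V\ge0 ,
$$

which is again a contradiction. ∎

## 3. Summary and Conclusion

The anisotropic Mach cone observed numerically in [1] has been derived from the nonlinear dipolar GP equation, for a localized obstacle moving in any direction. The density profile is $\hat U(0)\Delta G$, with $G$ given by (3), and the half-angles are given by (4). This description holds for $1\ll t\ll1/\kappa$ and fails at times of order $1/\kappa$. The ellipsoidal sound front of a weak pulse persists at all later times in the sense of (8).

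For $0<\epsilon<1$, Theorems 1(c) and 2 identify the sound ellipsoid as the exact dissipation threshold for weak repulsive Gaussian obstacles. Inside it the energy remains $O(\kappa^2)$ forever, and outside it the mean energy diverges for every $\kappa>0$. Off the dipole axis, any nonzero anisotropy in the stable range rules out supersonic steady flow of finite energy past every repulsive obstacle, whatever its shape.

The results have definite limits. The shape of the cone is established only for weak obstacles and at the scale of the whole wake. Theorem 2 gives no rate of growth. We do not treat $M=1$, strong subsonic obstacles, or the quasi-one- and quasi-two-dimensional traps of [1].
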